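\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Sym}{Sym}

\title[Hyperflexes and lines on K3 quartic surfaces]{Hyperflexes and lines on K3 quartic surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Veniani's theorem that a K3 quartic surface in characteristic~2 has at most 68 lines, with equality only in Rams--Sch\"utt's family. The proof studies the lines on which the quartic form restricts to a fourth power. It needs no genus~1 fibrations, no classification of line configurations and no machine computation.
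\end{abstract}

\maketitle

\section{Introduction}

The largest number of lines on a smooth quartic surface depends on the characteristic of the ground field. Outside characteristics 2 and~3 it is 64, as stated over the complex numbers by Segre~\cite{segre} and proved by Rams and Sch\"utt~\cite{RS64}. It rises to 112 in characteristic~3 \cite{RS3} and drops to 60 in characteristic~2 \cite{degtyarev,RS2}.

In characteristic~2, singular surfaces can do better. A \emph{K3 quartic surface} is a quartic in $\PP^3$ all of whose singularities are rational double points. Rams and Sch\"utt~\cite{RS2} discovered a family of such surfaces with 68 lines. After a change of coordinates it reads
\begin{equation} \label{eq:family}
X_\lambda:\quad xz(w^2+\lambda y^2)+z^3w+x^3y+y^4=0,
\end{equation}
where we allow every value of $\lambda$, including $0$. Veniani~\cite{V2} then established the following two theorems.

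\begin{theorem} \label{thm:bound}
In characteristic $2$, no K3 quartic surface has more than $68$ lines.
\end{theorem}

\begin{theorem} \label{thm:unique}
Over an algebraically closed field of characteristic $2$, every K3 quartic surface with $68$ lines is projectively equivalent to some $X_\lambda$.
\end{theorem}

Veniani's proof is, to our knowledge, the only one in the literature. It bounds the number of lines meeting a given line by means of the associated elliptic or quasi-elliptic fibration, treating each degree and kind of line separately. It then goes through the configurations with a triangle, with a square, or with neither. Along the way it relies on elimination calculations, on ranks of large intersection matrices, and on arguments from \cite{RS2,V1}.

We prove both theorems by a shorter route. Let $f$ be an equation of the surface $X$, and call a line a \emph{hyperflex} if $f$ restricts to a fourth power on it. In characteristic~2 the fourth powers form a \emph{linear} subspace of the space of binary quartics. The hyperflexes are therefore the zeros of a section of a rank~3 bundle on the Grassmannian, and in general they form a curve of degree~20. We show that this curve carries fewer than $17/5$ lines of $X$ per unit of degree, hence fewer than 68 in all. The argument leaves out two situations: infinitely many hyperflexes may pass through one point of $X$, or the hyperflexes may form a surface. In both, the equation of $X$ is special enough for the lines to be counted by B\'ezout's theorem.

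Lines of fourfold contact have been used to count lines since Salmon and Clebsch. Their points of contact form the flecnodal divisor, on which \cite{segre,RS64} and the work of Bauer and Rams~\cite{BR} are based. We work instead with the lines themselves, as points of the Grassmannian. The related behavior of bitangents in characteristic~2 has been studied by Dolgachev and Kond\=o~\cite{DK}. The resultants in Lemmas \ref{lem:smooth-star} and~\ref{lem:steep} are variants of the one with which Segre distinguished lines of the first and second kind. Lemma~\ref{lem:eight} is due to Veniani~\cite{V1}, and Lemma~\ref{lem:normal-form} is a version of \cite[Lemma~6.1]{V2}. We prove both here, and we assume no result from any of these papers.

The sections have the following contents.
\begin{description}
\item[Section~\ref{sec:K3}] The scheme of hyperflexes and its degree.
\item[Section~\ref{sec:stars}] Surfaces with a plane section made of concurrent lines.
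\item[Section~\ref{sec:curves}] Bounds for the number of lines of $X$ on a curve of hyperflexes.
\item[Section~\ref{sec:proof}] The proof of Theorem~\ref{thm:bound}, in three cases.
\item[Section~\ref{sec:family}] The lines on $X_\lambda$, and the proof of Theorem~\ref{thm:unique}.
\end{description}

\section{K3 quartic surfaces} \label{sec:K3}

Extending scalars, we work over an algebraically closed field $\KK$ of characteristic~2. We fix a K3 quartic surface $X=\{f=0\}$ and write $\Phi(X)$ for its number of lines. Coordinates on $\PP^3$ are $[w:x:y:z]$.

We use only that $X$ has isolated singularities (so it is irreducible), that these are double points, and that $\Phi(X)$ is finite. The last fact is standard. On the minimal resolution, lines become $(-2)$-curves of degree~1. Such curves fall into finitely many numerical classes by the Hodge index theorem, and each is alone in its class.

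\subsection{Lines through a point}

If $P=[1:0:0:0]$ lies on $X$, we can write
\begin{equation} \label{eq:taylor}
f=w^3f_1+w^2f_2+wf_3+f_4,
\end{equation}
where $f_i$ is a form of degree $i$ in $x,y,z$, and $f_1,f_2$ are not both zero.

\begin{lemma} \label{lem:eight}
Each point of $X$ lies on at most $8$ lines of $X$.
\end{lemma}
\begin{proof}
The lines through $P$ correspond to the common zeros of the $f_i$ in $\PP^2$. If $f_1\neq0$, they are coplanar, so there are at most four. Otherwise $f_2\neq 0$, and $f_2,f_3,f_4$ have no common factor. Then $f_2$ and $f_4+lf_3$ are coprime for a general linear form $l$, and B\'ezout's theorem applies.
\end{proof}

\subsection{Hyperflexes}

\begin{definition}
A line $\ell\subset\PP^3$ is a \emph{hyperflex} if $f|_\ell$ is the fourth power of a linear form, possibly zero. A point of $\PP^3$ is a \emph{vertex} if it lies on infinitely many hyperflexes.
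\end{definition}

Every line of $X$ is a hyperflex. Any other hyperflex meets $X$ in a single point, its \emph{contact point}. In the notation of \eqref{eq:taylor}, the hyperflexes through $P$ are given by $f_1=f_2=f_3=0$.

Let $\GG$ be the Grassmannian of lines, in its Pl\"ucker embedding, and let $\cS$ be the tautological subbundle. If $u,v$ is a local frame of $\cS^*$, then $(au+bv)^4=a^4u^4+b^4v^4$. So the span of $u^4$ and $v^4$ does not depend on the frame, and it defines a subbundle of $\Sym^4\cS^*$. Let $\mathcal E$ be the quotient, which has rank~3. The form $f$ gives a section of $\mathcal E$. Its zero scheme $C\subset\GG$ parametrizes the hyperflexes.

\begin{lemma} \label{lem:twenty}
Every irreducible component of $C$ has dimension at least~$1$. If $\dim C=1$, the degrees of the reduced components add up to at most~$20$.
\end{lemma}
\begin{proof}
Locally, $C$ is given by three equations on the smooth fourfold $\GG$. If $\dim C=1$, its cycle represents $c_3(\mathcal E)$ \cite[Proposition~14.1]{fulton}. Let $a,b$ be the Chern roots of $\cS^*$, and $c_1,c_2$ its Chern classes. Then
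\[
c_3(\mathcal E)=(3a+b)(2a+2b)(a+3b)=6c_1^3+8c_1c_2 .
\]
Since $c_1^4=2$ and $c_1^2c_2=1$, this class has degree $20$.
\end{proof}

\section{Lines in a star} \label{sec:stars}

\begin{definition}
A \emph{star} is a plane $\Pi$ together with a point $P\in\Pi$, its \emph{center}, such that $X\cap\Pi$ is a union of lines through $P$. If $\ell$ is one of these lines, $n(\ell)$ denotes the number of lines of $X$ that do not lie in $\Pi$ and meet $\ell\setminus\{P\}$.
\end{definition}

In this section we fix a star and show that $\Phi(X)\le68$.

Let $\ell$ be a component of $X\cap\Pi$ of multiplicity~1. Choose coordinates with $P=[1:0:0:0]$, $\Pi=\{z=0\}$ and $\ell=\{y=z=0\}$. Every monomial of $f$ containing $w$ is divisible by $z$, and after rescaling $y$ we have
\[
f\equiv x^3y+z(\alpha_3w^3+\alpha_2w^2x+\alpha_1wx^2+\alpha_0x^3) \mod (y,z)^2 .
\]
The center is a smooth point of $X$ if and only if $\alpha_3\ne0$. Put $\alpha(t)=\sum\alpha_it^i$. The surface is smooth at $[t:1:0:0]$, with tangent plane $y=\alpha(t)z$. Hence the lines counted by $n(\ell)$ have the form
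\begin{equation} \label{eq:subst}
w=tx+uz,\qquad y=\alpha(t)z .
\end{equation}
This substitution turns $f$ into $E_2\,x^2z^2+E_3\,xz^3+E_4\,z^4$, where
\begin{align*}
E_2&=(\alpha_3t^2+\alpha_1)\,u+A(t),\\
E_3&=(\alpha_3t+\alpha_2)\,u^2+M(t)\,u+N(t),\\
E_4&=\alpha_3u^3+(\text{terms of degree at most $2$ in $u$}).
\end{align*}
Thus $n(\ell)$ is the number of solutions $(t,u)$ of $E_2=E_3=E_4=0$.

Put $k=3$ if $P$ is smooth and $k=2$ otherwise. Give $w,x,y,z$ the weights $1,0,0,-k$, and give $t,u$ the weights $1,k+1$. All monomials of $f$ have weight at most $0$, and \eqref{eq:subst} does not raise weights. Therefore
\begin{equation} \label{eq:weights}
\text{all monomials of $E_i$ have weight at most $ki$.}
\end{equation}

\subsection{Stars with a smooth center}

If $P$ is smooth, we can rescale $z$ so that $f_1=z$ and $f_2=zl$ in \eqref{eq:taylor}. Replacing $w$ by $w+l$, we may and do assume that
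\begin{equation} \label{eq:smooth-star}
f=zw^3+zw\,q(x,y,z)+g(x,y,z).
\end{equation}
Then $\alpha_3=1$ and $\alpha_2=0$. The resultant of $E_2$ and $E_3$ with respect to $u$ is
\[
R(t)=tA^2+(t^2+\alpha_1)AM+(t^2+\alpha_1)^2N .
\]

\begin{lemma} \label{lem:smooth-star}
If $P$ is smooth, then $n(\ell)\le16$. If equality holds, then $R=0$, $\alpha_1=0$, $M(0)\neq0$, and there is a solution with $t=0$.
\end{lemma}
\begin{proof}
Let $t_0=\sqrt{\alpha_1}$. By $E_2$, there is at most one solution for each $t\ne t_0$. By $E_4$, there are at most three for $t=t_0$. The polynomial $R$ vanishes at every solution, and $\deg R\le13$ by \eqref{eq:weights}. So if $R\neq0$, then $n(\ell)\le12+3$.

Suppose that $R=0$. Then $u_0=A/(t^2+\alpha_1)\in\KK(t)$ is a root of $E_2$ and $E_3$. The function $v=tu_0$ satisfies $v^2+Mv+tN=0$, so it is a polynomial. The solutions with $t\neq t_0$ correspond to zeros of $E_4(t,u_0)$. This function is nonzero because $\Phi(X)$ is finite. Its pole at infinity has order at most $12$, by \eqref{eq:weights} and because $\deg A\le 6$.

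If $v(0)=0$, then $E_4(t,u_0)$ is a polynomial, and again $n(\ell)\le12+3$. If $v(0)\ne0$, then $u_0$ has a simple pole at $0$, so $t_0=0$, and $E_4(t,u_0)$ has at most $15$ zeros. Moreover $M(0)=v(0)\neq0$, so $E_3$ allows at most one solution with $t=0$.
\end{proof}

\subsection{Stars with a singular center}

\begin{lemma} \label{lem:singular-star}
If $P$ is singular, then $n(\ell)\le16$. If moreover $n(\ell)>10$, then $\alpha_2\neq0$ and $E_2$ is the zero polynomial.
\end{lemma}
\begin{proof}
Here $\alpha_3=0$, and $\deg A\le4$ by \eqref{eq:weights}. If $\alpha_1\ne0$, then $u=A/\alpha_1$. Substituting this in $E_3$ and $E_4$ gives polynomials in $t$ of degree at most $10$, not both zero, so $n(\ell)\le10$. If $\alpha_1=\alpha_2=0$, the lines \eqref{eq:subst} are coplanar and $n(\ell)\le4$.

Let $\alpha_1=0$ and $\alpha_2\neq0$. If $A\ne0$, there are at most four values of $t$, each with at most two values of $u$. If $A=0$, then $E_2=0$, and $E_3$, $E_4$ are coprime because $\Phi(X)$ is finite. Multiplication by $E_4$ on the free $\KK[t]$-module $\KK[t,u]/(E_3)$, with basis $1,u$, then has nonzero determinant, of degree at most $16$ by \eqref{eq:weights}. This degree equals $\dim_\KK\KK[t,u]/(E_3,E_4)$, which bounds $n(\ell)$.
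\end{proof}

\begin{lemma} \label{lem:normal-form}
Suppose that $P$ is singular and that $X\cap\Pi$ consists of four distinct lines $\ell_i$, all with $n(\ell_i)>10$. Then $X$ is projectively equivalent to some $X_\lambda$, and no further line of $X$ passes through $P$.
\end{lemma}
\begin{proof}
Write $f=w^2zm+wzq+g$, where $m,q,g$ are forms in $x,y,z$. We apply Lemma~\ref{lem:singular-star} to each $\ell_i$. The condition $\alpha_2\ne0$ says that $m$ vanishes identically on no $\ell_i$, so we can take $x=m$. The condition $\alpha_1=0$ says that the quadratic form $q$ vanishes on all four lines, so $q=zl$ with $l$ linear.

Put $x=1$ and $g=\sum g_j(y)z^j$, where $\deg g_j\le4-j$. The $\ell_i$ correspond to the four simple roots $y_i$ of $g_0=\sum b_jy^j$. The substitution \eqref{eq:subst} for $\ell_i$ now reads
\[
w=t+uz,\qquad y=y_i+\eta z,\qquad\text{where } \eta=\frac{t^2+g_1(y_i)}{g_0'(y_i)},
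\]
and it gives
\[
0=E_2=(b_2+b_3y_i)\,\eta^2+g_1'(y_i)\,\eta+l(1,y_i,0)\,t+g_2(y_i).
\]
As $\eta^2,\eta,t,1$ have different degrees in $t$, their coefficients vanish. So the polynomials $b_2+b_3y$, $g_1'$, $l(1,y,0)$ and $g_2$, all of degree at most~2, have four roots and are zero. This leaves
\[
f=xz(w^2+\lambda y^2)+z^3(\nu w+\mu y)+b_1x^3y+b_4y^4+h(x,z),\qquad b_1b_4\ne0 .
\]

If $\nu=0$, then $E_4=b_4\eta^4+\mu\eta+h(0,1)$ has degree $8$ in $t$, and $E_3$ expresses $u^2$ in terms of $t$. This gives $n(\ell_i)\le8$, so in fact $\nu\ne0$. Replacing $w$ by $w+\mu y/\nu$, we get $\mu=0$, with a new $\lambda$.

The polynomial $f-h$ is additive in $(w,y)$. Hence adding linear forms in $x,z$ to $w$ and $y$ changes only $h$. In this way we move one of the lines counted by $n(\ell_1)$ to $w=y=0$, which forces $h=0$. Rescaling the coordinates gives \eqref{eq:family}. Finally $f_3=z^3$, so all lines of $X$ through $P$ lie in $\Pi$.
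\end{proof}

\begin{proposition} \label{prop:star}
If $X$ has a star, then $\Phi(X)\le68$. If equality holds, then either $X$ is projectively equivalent to some $X_\lambda$, or the star has a smooth center and four distinct lines, all with $n(\ell)=16$.
\end{proposition}
\begin{proof}
Every line of $X$ passes through $P$ or is counted by some $n(\ell)$.

Let $\ell$ be a multiple component of $X\cap\Pi$. Then $\Pi$ is the tangent plane at all smooth points of $X$ on $\ell$, so the lines counted by $n(\ell)$ meet $\ell$ in singular points. There are at most three of these on $\ell$, since the partial derivatives of $f$ are cubics. Thus $n(\ell)\le3\cdot7$ by Lemma~\ref{lem:eight}. It follows that $\Phi(X)\le8+21+2\cdot16=61$ whenever there is a multiple component.

Now let the four lines be distinct. If $P$ is smooth, they are the only lines of $X$ through $P$, and Lemma~\ref{lem:smooth-star} gives $\Phi(X)\le4+4\cdot16=68$. If $P$ is singular and some $n(\ell)\le10$, then $\Phi(X)\le8+10+3\cdot16=66$. In the remaining case Lemma~\ref{lem:normal-form} applies, and $\Phi(X)\le4+4\cdot16$.
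\end{proof}

\section{Curves of hyperflexes} \label{sec:curves}

Throughout this section we assume that no vertex lies on $X$. For a reduced irreducible curve $D\subset C$, we write $\Phi(D)$ for the number of lines of $X$ that belong to $D$.

\subsection{Slope and defect}

Let $Y$ be a smooth irreducible projective curve and $p:Y\to X$ a nonconstant morphism. Put $\cP=p^*\cO(-1)$ and $h=-\deg\cP$. A \emph{ruling} along $p$ is a morphism $\ell:Y\to\GG$ with $p(s)\in\ell(s)$ for all $s$. It corresponds to a rank~2 subbundle $\cS\subset\cO_Y^4$ containing $\cP$. Its \emph{degree} is $d=-\deg\cS$, and its \emph{slope} is $d/h$. The slope does not change under finite covers of $Y$.

Given $D$, consider the pairs formed by a member of $D$ not lying on $X$ and its contact point. They form an irreducible curve, whose smooth projective model we call $Y_D$. The map $Y_D\to D$ has degree $m\le4$, because the contact point satisfies a quartic equation. The map $p:Y_D\to X$ is nonconstant, because $X$ contains no vertex. Its image $\Gamma$ is the \emph{contact curve} of $D$. Thus $Y_D\to D$ is a ruling of degree $d=m\deg D$, and every ruling with image $D$ factors through it.

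\begin{definition}
The \emph{slope} $r(D)$ is the common slope of the rulings with image $D$. The \emph{defect} of $D$ is $e(D)=4\deg D/r(D)$.
\end{definition}

\begin{lemma} \label{lem:defect}
We have $\Phi(D)\le4\deg D-e(D)$, $r(D)\ge1$ and $e(D)\ge\deg\Gamma$.
\end{lemma}
\begin{proof}
On $Y_D$ we have $e(D)=4h/m\ge h\ge\deg\Gamma$. The form $f|_{\cS}$ has a fourfold zero along $\cP$, so it is a nonzero section $\varphi$ of the line bundle $(\cS/\cP)^{-4}$. This bundle has degree $4(d-h)$, whence $d\ge h$. The coefficients of $f|_\cS$ are pulled back from $\GG$, where they vanish at the lines of $X$. So each line of $X$ in $D$ accounts for at least $m$ zeros of $\varphi$, counted with multiplicity. Therefore $\Phi(D)\le4(d-h)/m=4\deg D-e(D)$.
\end{proof}

We thus want upper bounds for the slope. They come from the tangent planes. For any $p:Y\to X$ as above, the partial derivatives of $f$ define a nonzero map $\cO_Y^4\to\cP^{-3}$. Its kernel $\cT$ is a rank~3 subbundle containing $\cP$, and
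\begin{equation} \label{eq:tau}
\tau:=-\deg\cT\le3h .
\end{equation}
A ruling by hyperflexes satisfies $\cS\subset\cT$.

\subsection{Contact along a line}

\begin{lemma} \label{lem:line}
If the contact curve $\Gamma$ of $D$ is a line, then $\Phi(D)\le\frac{16}5\deg D$.
\end{lemma}
\begin{proof}
The contact point $\ell\cap\Gamma$ is a rational function of $\ell\in D$, so $m=1$ and $d=\deg D$. Lemma~\ref{lem:defect} gives $\Phi(D)\le4d-4$, which suffices for $d\le5$.

The line $\Gamma\subset X$ defines a trivial subbundle $\cS_0$ on $Y_D$, with $\cP\subset\cS_0\subset\cT$. The natural map $\sigma:\cS/\cP\to\cT/\cS_0$ is nonzero. It has $d-h-\tau$ zeros, all at points where $\ell(s)=\Gamma$. Locally, $f|_\cT$ is divisible by the linear form defining $\cS_0$, so $\varphi$ is divisible by $\sigma$. Hence the number of lines of $X$ in $D$ other than $\Gamma$ is at most
\[
4(d-h)-(d-h-\tau)\le3d ,
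\]
by \eqref{eq:tau}. Thus $\Phi(D)\le3d+1$, which suffices for $d\ge5$.
\end{proof}

\subsection{Contact along other curves}

The next lemma says that a curve of large slope has a companion of small slope.

\begin{lemma} \label{lem:steep}
Suppose that the contact curve $\Gamma$ of $D$ is not a line and that $r(D)>6$. Then:
\begin{itemize}
\item[(a)] no other curve in $C$ with contact curve $\Gamma$ has slope greater than $6$;
\item[(b)] $e(D)\le4\deg\Gamma$;
\item[(c)] some curve $D'\subset C$ with contact curve $\Gamma$ satisfies $r(D)+r(D')\le9$.
\end{itemize}
\end{lemma}
\begin{proof}
On the normalization of $\Gamma$, take local fiber coordinates $w,x,y$ on $\cT$ with $\cP=\{x=y=0\}$. Then
\[
f|_\cT=w^2F_2(x,y)+wF_3(x,y)+F_4(x,y).
\]
In characteristic~2, adding a linear form in $x,y$ to $w$ changes only $F_4$. So for $k=2,3$ the form $F_k$ is a global section of $\Sym^k(\cT/\cP)^*\otimes\cP^{k-4}$. The hyperflexes through a general point of $\Gamma$ are the common roots of $F_2$ and $F_3$. These forms are not both zero, because $X$ contains no vertex. Let $k=2$ if $F_2\neq0$, and $k=3$ otherwise.

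Let $p:Y\to\Gamma$ be the cover given by the splitting field of $F_k$ over $\KK(\Gamma)$. The roots of $F_k$, listed with multiplicity, are rulings $\cS_1,\dots,\cS_k\subset\cT$ along $p$, of degrees $d_i\ge0$. The form $F_k$ is a nonzero section of the line subbundle $\cP^{k-4}\otimes\bigotimes_i(\cT/\cS_i)^*$. Taking degrees and using \eqref{eq:tau}, we obtain
\begin{equation} \label{eq:sum}
d_1+\dots+d_k\le k\tau+(4-k)h\le
\begin{cases}8h&\text{if }k=2,\\ 10h&\text{if }k=3.\end{cases}
\end{equation}
Every curve in $C$ with contact curve $\Gamma$ is the image of one of these rulings. Say $D$ is the image of $\cS_1$. Then $d_1>6h$, so $d_i<4h$ for $i\neq1$. This proves~(a).

It also shows that $\cS_1$ is a simple root, hence separable over $\KK(\Gamma)$, and that it is fixed by the automorphisms of $Y$ over $\Gamma$. So it is defined on the normalization of $\Gamma$. Consequently $\deg D\le r(D)\deg\Gamma$, which is~(b).

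We claim that all the $\cS_i$ are rulings by hyperflexes. This is clear if $k=3$. If $k=2$, choose the coordinates so that $\cS_1=\{y=0\}$, and put $\cM=(\cT/\cS_1)^*$. Both $F_2$ and $F_3$ are divisible by $y$. The resultant of the linear form $F_2/y$ and the quadratic form $F_3/y$ is a section of
\[
\det(\cT/\cP)^{-2}\otimes(\cM\otimes\cP^{-2})^{2}\otimes(\cM\otimes\cP^{-1}).
\]
The degree of this line bundle is
\[
2(\tau-h)+3(\tau-d_1)+5h\le18h-3d_1<0 .
\]
So the resultant vanishes, and $\cS_2$ is a root of $F_3$, as claimed.

Since $\Gamma$ is not a line, no $\cS_i$ is constant. Their images are therefore curves in $C$ with contact curve $\Gamma$, and $d_i\ge h$ by Lemma~\ref{lem:defect}. Now \eqref{eq:sum} gives $d_1+d_2\le9h$, and (c) holds with $D'$ the image of $\cS_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}} \label{sec:proof}

We may assume that $X$ contains a line, so that $\dim C\geq1$.

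\subsection{Vertex case}

\begin{proposition} \label{prop:vertex}
If $X$ contains a vertex, then $X$ has a star or $\Phi(X)\le64$.
\end{proposition}
\begin{proof}
Write $f$ as in \eqref{eq:taylor} at the vertex $P$. The forms $f_1,f_2,f_3$ have a common irreducible factor, of degree 1 or~2. A linear factor defines a star with center $P$. Otherwise
\[
f=f_2\,(w^2+lw)+f_4,
\]
where $l$ is linear and $f_2=0$ is a smooth conic in $\PP^2$. On this conic $f_4$ cuts out a divisor $Z$ of degree~8.

A line of $X$ not through $P$ is the graph of a linear form $w=\omega$ over a line $L\subset\PP^2$, and $f_2\,(\omega^2+l\omega)=f_4$ on $L$. For each $L$ this equation has at most two solutions $\omega$. If it has one, then $L$ cuts out on the conic a subdivisor of $Z$ of degree~2, and this subdivisor determines $L$. With Lemma~\ref{lem:eight}, we get $\Phi(X)\le8+2\binom82=64$.
\end{proof}

\subsection{Curve case}

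\begin{proposition} \label{prop:curve}
If $X$ contains no vertex and $\dim C=1$, then $\Phi(X)\le67$.
\end{proposition}
\begin{proof}
For a reduced component $D$ of $C$, put $\delta(D)=68\deg D-20\,\Phi(D)$. Since $4\deg D=r(D)e(D)$, Lemma~\ref{lem:defect} gives
\[
\delta(D)\ge e(D)\bigl(20-3r(D)\bigr).
\]
So $\delta(D)>0$ if $r(D)<20/3$. By Lemma~\ref{lem:line}, we also have $\delta(D)>0$ if the contact curve is a line.

Let $D$ be any other component, with slope $r\ge20/3$ and contact curve $\Gamma$. Let $D'$ be given by Lemma~\ref{lem:steep}, and let $r'$ be its slope. Then $r'\ge1$ and $r+r'\le9$. Moreover $e(D)\le4\deg\Gamma$ and $e(D')\ge\deg\Gamma$. Hence
\[
\frac{\delta(D)+\delta(D')}{\deg\Gamma}\ge4(20-3r)+(20-3r')=100-12(r+r')+9r'\ge1 .
\]
The pairs $\{D,D'\}$ are disjoint by Lemma~\ref{lem:steep}(a). So the sum of $\delta$ over all components is positive. By Lemma~\ref{lem:twenty},
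\[
\Phi(X)\le\sum_D\Phi(D)<\frac{68}{20}\sum_D\deg D\le68. \qedhere
\]
\end{proof}

\subsection{Surface case}

\begin{proposition} \label{prop:surface}
If $X$ contains no vertex and $\dim C\ge2$, then $\Phi(X)\le64$.
\end{proposition}
\begin{proof}
The vertices form a closed set, by semicontinuity of fiber dimension. This set misses $X$, so it is finite. The hyperflexes through a vertex $O$ form a family of dimension~1. Indeed, otherwise all lines through $O$ would be hyperflexes. The plane spanned by $O$ and a line $L\subset X$ would then cut $X$ in $4L$, and every point of $L$ would be a vertex.

The common zeros of the partial derivatives of $f$ form a set of dimension at most~1, since only finitely many lie on $X$. So the hyperflexes that meet this set or contain a vertex form a family of dimension at most~1. Choose a hyperflex $\ell$ outside this family at which $C$ has dimension at least~2. Take $\ell=\{y=z=0\}$ and write
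\[
f\equiv f|_\ell+y\,\alpha(w,x)+z\,\beta(w,x) \mod (y,z)^2.
\]
The partial derivatives of $f$ restrict to $0,0,\alpha,\beta$ on $\ell$, so the cubics $\alpha$ and $\beta$ are coprime. We work in the chart of $\GG$ formed by the lines
\begin{equation} \label{eq:chart}
y=aw+bx,\qquad z=cw+dx .
\end{equation}

\begin{claim}
In suitable coordinates, $\alpha=w^3$ and $\beta=x^3$.
\end{claim}
\begin{proof}[Proof of the claim]
The tangent space of $C$ at $\ell$ consists of the pairs $(l_1,l_2)$ of linear forms in $w,x$ such that $l_1\alpha+l_2\beta$ is a fourth power. It has dimension at least~2, and $(l_1,l_2)\mapsto l_1\alpha+l_2\beta$ is injective. So every fourth power lies in the ideal $(\alpha,\beta)$.

A pencil of $2\times2$ matrices has a singular member, so some nonzero tangent vector has $l_1,l_2$ linearly dependent. Thus some nonzero linear combination of $\alpha$ and $\beta$ divides a nonzero fourth power, and we may assume that $\alpha=w^3$. Completing the cube in $x$ and subtracting a multiple of $\alpha$, we may also assume that $\beta=x^3+\kappa w^2x$. Then $x^4\equiv l_2\beta \bmod w^3$ forces $l_2=x$ and $\kappa=0$.
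\end{proof}

By adding linear forms in $y,z$ to $w$ and $x$, we remove the monomials $w^2y^2$, $w^2yz$, $x^2yz$ and $x^2z^2$ from $f$. Then
\begin{equation} \label{eq:surface}
f=yw^3+zx^3+wx(\lambda y^2+\mu z^2)+l^4+g,
\end{equation}
where $l$ is a linear form and $g$ is a combination of the fourteen monomials in Table~\ref{tab:monomials}.

After the substitution \eqref{eq:chart}, the equations of $C$ are the coefficients of $w^3x$, $w^2x^2$ and $wx^3$ in $f$. The first and the last have linear parts $b$ and $c$. They define a smooth surface germ with parameters $a,d$, on which
\begin{equation} \label{eq:bc}
b\equiv\lambda a^2,\qquad c\equiv\mu d^2 \mod (a,d)^3 .
\end{equation}
Since $C$ has dimension at least~2 at $\ell$, the coefficient of $w^2x^2$ vanishes on this germ. Thus all three equations hold in $\KK[[a,d]]$.

\begin{claim}
Both $\lambda$ and $\mu$ are nonzero.
\end{claim}
\begin{proof}[Proof of the claim]
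By symmetry it suffices to exclude $\lambda=0$. Suppose that $\lambda=0$, and write $g|_{z=0}=\kappa_1x^2y^2+\kappa_2xy^3+\kappa_3wy^3$. Put $d=0$, so that the monomials containing $z$ contribute multiples of $c$. In $\KK[[a]]$, the coefficient of $wx^3$ shows that $c$ is a unit times $\kappa_2ab^2+\kappa_3b^3$. So $b^2$ divides $c$, and the other two equations give
\[
b+\kappa_2a^3+\kappa_3a^2b\equiv0,\qquad \kappa_1a^2+\kappa_2a^2b\equiv0 \mod b^2 .
\]
The first yields $b\equiv\kappa_2a^3 \bmod a^4$. The second then yields $\kappa_1a^2+\kappa_2^2a^5\equiv0 \bmod a^6$, so $\kappa_1=\kappa_2=0$. But now all the lines $y=aw$, $z=0$ are hyperflexes, and $[0:1:0:0]\in\ell$ is a vertex. This contradicts the choice of $\ell$.
\end{proof}

\begin{table}[ht]
\caption{The monomials of $g$, their coefficients of $w^2x^2$ after the substitution \eqref{eq:chart}, and the lowest terms of these coefficients in $\KK[[a,d]]$ up to nonzero scalars. Here $\Delta=ad+bc$.}
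\label{tab:monomials}
\centering
\begin{tabular}{ccc@{\qquad}ccc}
\toprule
monomial & coefficient & lowest term & monomial & coefficient & lowest term\\
\midrule
$x^2y^2$ & $a^2$ & $a^2$ & $w^2z^2$ & $d^2$ & $d^2$\\
$xy^2z$ & $a^2d$ & $a^2d$ & $wyz^2$ & $ad^2$ & $ad^2$\\
$xy^3$ & $a^2b$ & $a^4$ & $wz^3$ & $cd^2$ & $d^4$\\
$wy^3$ & $ab^2$ & $a^5$ & $xz^3$ & $c^2d$ & $d^5$\\
$y^3z$ & $ab\Delta$ & $a^4d$ & $yz^3$ & $cd\Delta$ & $ad^4$\\
$wy^2z$ & $b^2c$ & $a^4d^2$ & $xyz^2$ & $bc^2$ & $a^2d^4$\\
$wxyz$ & $\Delta$ & $ad$ & $y^2z^2$ & $\Delta^2$ & $a^2d^2$\\
\bottomrule
\end{tabular}
\end{table}

In \eqref{eq:surface}, only $g$ contributes to the coefficient of $w^2x^2$. Table~\ref{tab:monomials} lists the contributions and their lowest terms, which are read off from \eqref{eq:bc}. The lowest terms are distinct monomials, so the contributions are linearly independent. Hence $g=0$.

It remains to count. The line $L=\{w=x=0\}$ does not lie on $X$, because all partial derivatives of $f$ vanish on it. If $P=(0,0,y_0,z_0)$ represents a point of $X\cap L$ and $v=(w,x,y,z)$, then
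\[
f(v+sP)=s^2\,wx(\lambda y_0^2+\mu z_0^2)+s\,(y_0w^3+z_0x^3)+f(v).
\]
The coefficients of $s^2$ and $s$ depend only on $w$ and $x$. If a line of $X$ passed through $P$, they would vanish on the whole plane spanned by that line and $L$, and $P$ would be a vertex. So every line of $X$ misses $L$ and has the form \eqref{eq:chart}.

The lines of $X$ are therefore the solutions of four equations in $a,b,c,d$. The coefficients of $w^3x$ and $wx^3$ have degree~2, and those of $w^4$ and $x^4$ have degree at most~4. The number of isolated solutions is at most the product of the degrees \cite[Example~12.3.1]{fulton}, so $\Phi(X)\le64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Propositions \ref{prop:vertex}, \ref{prop:curve} and~\ref{prop:surface}, a surface with more than 67 lines has a star. By Proposition~\ref{prop:star}, it has at most 68 lines.
\end{proof}

\section{Rams--Sch\"utt's family} \label{sec:family}

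We first check that every $X_\lambda$, including $X_0$, attains the bound. The derivatives of \eqref{eq:family} with respect to $w$ and $y$ are $z^3$ and $x^3$. So the only singular point is $P=[1:0:0:0]$, and it has type $A_3$. The lines of $X_\lambda$ through $P$ are the four lines $z=0$, $y=\theta x$ with $\theta^4=\theta$, which form a star. Substituting $x=1$, $w=t+uz$ and $y=\theta+\eta z$ in \eqref{eq:family}, we find that the other lines are given by
\[
\eta=t^2+\lambda\theta^2,\qquad u=\eta^4,\qquad \eta^8+\lambda\eta^2+t=0 .
\]
The last polynomial has degree 16 in $t$ and derivative $1$. Hence $\Phi(X_\lambda)=4+4\cdot16=68$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A surface $X$ with 68 lines has a star. By Proposition~\ref{prop:star}, we may assume that $f$ has the form \eqref{eq:smooth-star} and that the star consists of four distinct lines, each attaining the bound of Lemma~\ref{lem:smooth-star}. We use the four conditions of that lemma in turn.

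The condition $\alpha_1=0$ says that $q$ vanishes on the four lines, so $q=zl$ with $l$ linear. In coordinates adapted to any one of them, $M$ is then the constant $l(1,0,0)$. Since $M(0)\ne0$, we can take $x=l$ for all four lines at once. Given one of the lines, we choose $y$ so that
\[
f=zw^3+xz^2w+g,\qquad g=x^3y+x^2g_2(y,z)+xg_3(y,z)+g_4(y,z).
\]
Then $\alpha(t)=t^3$. Writing $G_i=g_i(t^3,1)$, we get
\[
E_2=t^2u+t+G_2,\qquad E_3=tu^2+u+G_3,\qquad E_4=u^3+G_4,
\]
and $R=tG_2^2+t^2G_2+t^4G_3$. Only the middle term of $R$ involves exponents congruent to $2$ modulo~$3$, and it involves no others. So $R=0$ gives $g_2=0$, and then $g_3=0$. The solution with $t=0$ has $u=0$, whence $g_4(0,1)=0$. Thus
\[
g=x^3y+b_0y^4+b_1y^3z+b_2y^2z^2+b_3yz^3 .
\]

The form $g$ has the same shape in the coordinates $x,y',z$ adapted to a second line of the star. Write $y=v+\gamma x$, where $v$ is a combination of $y'$ and $z$. Here $\gamma\neq0$, because the two lines differ. In the coordinates $x,v,z$, the form $g$ has no terms of degree 1 or~2 in $x$. By the last display, these terms are
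\[
\gamma x\,(b_1v^2z+b_3z^3)+\gamma^2x^2\,(b_1vz+b_2z^2).
\]
So $b_1=b_2=b_3=0$, and $b_0\ne0$ because the four lines are distinct. After rescaling, $f=zw^3+xz^2w+x^3y+y^4$. Exchanging $z$ and $w$ gives the equation of $X_0$.
\end{proof}

\begin{remark}
Both theorems hold for every normal quartic surface in characteristic~2 with finitely many lines. The proofs above cover arbitrary isolated double points, and a fourfold point would make $X$ a cone. Suppose then that $X$ has a triple point $P$. At most 12 lines pass through $P$, given by $f_3=f_4=0$. Any other line of $X$ spans with $P$ a plane, in which the residual cubic consists of three lines through $P$. At most $\binom{12}2/3=22$ planes contain three distinct such lines, and at most 12 planes are tangent to $X$ along one of them. Hence $\Phi(X)\le46$.
\end{remark}

\end{document}
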